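\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\threeone}{\ensuremath{(\mathbf{3}+\mathbf{1})}}

\title[Kazhdan--Lusztig characters and chromatic symmetric functions]
{Kazhdan--Lusztig characters that are not sums of chromatic symmetric functions}
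\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman conjectured in 1993 that the character of every Kazhdan--Lusztig basis element of type $A$ is a sum of characters of codominant ones, which are chromatic quasisymmetric functions of unit interval graphs. Abreu and Nigro found that the powers of $q$ in this statement cannot always be matched, and conjectured that it holds with coefficients in $\ZZ_{\ge0}[q]$. We disprove their conjecture by an explicit infinite family of permutations, starting in $\Sym_{20}$. It remains false with nonnegative real coefficients, and it is already false at $q=1$, even after multiplying the character by any constant fixed in advance. The proof uses inequalities that the chromatic summands would have to satisfy, which can be phrased in terms of symmetric functions for posets, as developed by Hwang and by Blasiak, Eriksson, Pylyavskyy, and Siegl.
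\end{abstract}

\maketitle

\section{Introduction}
\label{s intro}

The Kazhdan--Lusztig character of a permutation $w\in\Sym_n$ is the symmetric function
\[
\ch(c_w)=\sum_{\lambda\vdash n}\chi^\lambda(c_w)\,s_\lambda,
\qquad
c_w=q^{\ell(w)/2}C'_w=\sum_{v\le w}P_{v,w}(q)\,T_v,
\]
where $C'_w$ is the Kazhdan--Lusztig basis element \cite{KL} and the $\chi^\lambda$ are the irreducible characters of the Hecke algebra of $\Sym_n$. Haiman \cite{Haiman} proved that $\ch(c_w)$ is Schur positive and predicted more.

\begin{conjecture}[{\cite[Conjecture 2.1]{Haiman}}]
\label{cj Haiman}
For every $w\in\Sym_n$, the coefficients of $\ch(c_w)$ in the basis of complete homogeneous symmetric functions lie in $\ZZ_{\ge0}[q]$.
\end{conjecture}

The conjecture grew out of work of Stembridge \cite{Stembridge} and Stanley--Stembridge \cite{SS} on immanants. Its best understood case is that of the \emph{codominant} permutations $w_h$, indexed by Hessenberg functions $h$ (see \S\ref{ss codominant}). By Clearman--Hyatt--Shelton--Skandera \cite{CHSS}, $\omega\ch(c_{w_h})$ is the chromatic quasisymmetric function \cite{SW} of a unit interval graph. Hikita \cite{Hikita} proved Conjecture \ref{cj Haiman} for these permutations at $q=1$, and a recent preprint \cite{OAI} proves it for them over $\ZZ_{\ge 0}[q]$. For arbitrary $w$, recent preprints treat $n\le10$ \cite{McN10} and the coefficients indexed by hooks \cite{McNhook,Hooks}.

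Haiman also proposed a way to pass from codominant permutations to all permutations: each $\ch(C'_w)$ should be a sum of characters $\ch(C'_{w_h})$ \cite[Conjecture 3.1]{Haiman}. Abreu and Nigro \cite{AN} proved this when $w$ is smooth, found a counterexample in $\Sym_8$, and put forward a corrected statement.

\begin{conjecture}[{\cite[\S1]{AN}}]
\label{cj AN}
For every $w\in\Sym_n$, the character $\ch(c_w)$ is a linear combination of the characters $\ch(c_{w_h})$ with coefficients in $\ZZ_{\ge0}[q]$.
\end{conjecture}

Together with \cite{OAI}, this would prove Conjecture \ref{cj Haiman} in full. We show that it is false. For $2\le r<m$ and $n=2m+2$, let $w_{m,r}\in\Sym_n$ have one-line notation
\begin{multline}
\label{e w}
w_{m,r}=[\,m,\dots,r+1,\ \ m+2,\ \ r,\dots,2,\ \ m+1,\\
m+r+2,\ \ n,\dots,m+r+3,\ \ m+r+1,\dots,m+3,\ \ 1\,],
\end{multline}
where each run indicated by dots decreases in steps of one.

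\begin{theorem}
\label{t graded}
Let $r\ge3$ and $m\ge2r+3$. Then $\ch(c_{w_{m,r}})$ is not a linear combination of the characters $\ch(c_{w_h})$ with coefficients in $\RR_{\ge0}[q^{1/2},q^{-1/2}]$. In particular, Conjecture \ref{cj AN} fails for
\[
w_{9,3}=[9,8,7,6,5,4,11,3,2,10,14,20,19,18,17,16,15,13,12,1]\in\Sym_{20}.
\]
\end{theorem}

Forgetting the grading does not repair the conjecture. Neither does allowing a bounded denominator, or allowing all \threeone-free posets. Write $X_G$ for Stanley's chromatic symmetric function \cite{Stanley95} and $\inc(P)$ for the incomparability graph of a poset $P$.

\begin{theorem}
\label{t ungraded}
Let $K\ge1$, $r\ge4$, and $m>2K(2r+1)$ be integers. Then $K\,\omega\ch(c_{w_{m,r}})|_{q=1}$ is not a sum of functions $X_{\inc(P)}$ with $P$ \threeone-free. In particular, Conjecture \ref{cj AN} fails at $q=1$ for $w_{19,4}\in\Sym_{40}$.
\end{theorem}

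Our argument can be phrased in the language of noncommutative symmetric functions of Fomin--Greene \cite{FG}, in the form for posets due to Hwang \cite{Hwang} and Blasiak--Eriksson--Pylyavskyy--Siegl \cite{BEPS}. There, one replaces each elementary symmetric function $e_k$ by the sum of the $k$-element chains of $P$. A Cauchy formula then turns each symmetric function whose image is a positive sum of monomials into an inequality on $X_{\inc(P)}$. In \cite{BEPS} such inequalities are the goal. We use them as obstructions: if an inequality holds for every summand of a hypothetical decomposition and is an equality for the sum, then it is an equality for every summand. In outline, we
\begin{itemize}
\item express $\omega\ch(c_{w_{m,r}})|_{q=1}$ as the sum of two chromatic symmetric functions, one of which comes from a poset that is not \threeone-free (Theorem \ref{t character});
\item show that a summand with few incomparable pairs must consist of two antichains of size $m$ and one of size $2$ (\S\ref{ss framed});
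\item use the positivity of the poset version of the monomial function $m_{22}$ to rule out such summands (\S\ref{ss links});
\item show that these characters nevertheless satisfy Conjecture \ref{cj Haiman} at $q=1$ (\S\ref{ss epos}).
\end{itemize}

\subsection{Comparison with earlier results}
The counterexample of \cite{AN} to Haiman's original statement is $62754381$. Its character is $1+q$ times that of a smooth permutation, so it satisfies Conjecture \ref{cj AN} and presents no obstruction at $q=1$. To our knowledge, Theorems \ref{t graded} and \ref{t ungraded} give the first counterexamples to Conjecture \ref{cj AN} and the first failure of Haiman's reduction at $q=1$.

Section \ref{s setup} is expository. We use a small part of the notation of \cite{Hwang,BEPS}, and we need it only in the commutative quotient, where the Cauchy formula goes back to Stanley \cite{Stanley98}. Oh and Yoon \cite{OY} have written the symmetric functions of annular webs as sums of chromatic functions of graphs that may contain claws. Our formula \eqref{e character} is of the same kind, and we prove it directly.

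\section{Symmetric functions for posets and codominant characters}
\label{s setup}

All posets are finite. A poset is \emph{\threeone-free} if it has no $3$-element chain together with a fourth element incomparable to all three. Let $\iota(P)$ be the number of unordered pairs of distinct incomparable elements of $P$, that is, the number of edges of $\inc(P)$. Let $\Lambda$ be the ring of symmetric functions.

\subsection{Chains and the Cauchy formula}
\label{ss Cauchy}

Let $P$ be a poset with $n$ elements. In the free ring $\U_P=\ZZ\langle u_a:a\in P\rangle$, put
\[
e_k^P(\bu)=\sum_{a_1>_Pa_2>_P\cdots>_Pa_k}u_{a_1}u_{a_2}\cdots u_{a_k}.
\]
Let $I$ be the ideal generated by all $u_au_b-u_bu_a$, and let $\psi_P\colon\Lambda\to\U_P/I$ be the ring homomorphism with $\psi_P(e_k)=e^P_k(\bu)$. For $S\subset P$ and $g\in\U_P$, let $\langle g,\W_S\rangle$ be the sum of the coefficients in $g$ of the $|S|!$ monomials that use each element of $S$ once and no other element. This number depends only on $g$ modulo $I$.

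The color classes of a proper coloring of $\inc(P)$ are chains of $P$. Hence
\begin{equation}
\label{e Cauchy}
X_{\inc(P)}=\sum_{\lambda\vdash n}\langle\psi_P(e_\lambda),\W_P\rangle\,m_\lambda
=\sum_{\lambda\vdash n}\langle\psi_P(m_\lambda),\W_P\rangle\,e_\lambda,
\end{equation}
where the second equality holds because the matrix expanding the $e_\lambda$ in the $m_\mu$ is symmetric. This is the Cauchy formula of \cite[\S2]{BEPS}, paired with $\W_P$. It shows that $\langle\psi_P(f),\W_P\rangle$ is a linear function of $X_{\inc(P)}$ for each fixed $f\in\Lambda$ of degree $n$.

\begin{definition}
For a partition $\nu$ with all parts at least $2$ and $|\nu|\le n$, let $N_\nu(P)$ be the number of unordered collections of pairwise disjoint chains of $P$ whose sizes are the parts of $\nu$. We set $N_\varnothing(P)=1$.
\end{definition}

For instance, $N_2(P)=\binom n2-\iota(P)$. If $\nu$ has $k_i$ parts equal to $i$, then
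\[
\big\langle\psi_P(e_\nu e_1^{\,n-|\nu|}),\W_P\big\rangle=(n-|\nu|)!\,\prod_ik_i!\cdot N_\nu(P).
\]
So \eqref{e Cauchy} has the following consequence.

\begin{lemma}
\label{l transfer}
Let $\Phi$ be a real linear combination of the functions $N_\nu$. If $\sum_Pb_PX_{\inc(P)}=0$ for real numbers $b_P$ indexed by finitely many $n$-element posets, then $\sum_Pb_P\,\Phi(P)=0$.
\end{lemma}

\subsection{The monomial function $m_{22}$}
\label{ss m22}

For \threeone-free $P$ and $\lambda$ with at most two columns, $\psi_P(m_\lambda)$ is a positive sum of monomials; see \cite[\S3.4]{BEPS} and \cite{Hwang}. We need one explicit instance.

\begin{lemma}
\label{l m22}
Let $a,b,x,y$ be distinct elements of $P$, with $a,b$ comparable and $x,y$ incomparable. For $z\in\{x,y\}$, let $\alpha_z=1$ if $z$ is incomparable to $a$ and $\alpha_z=0$ otherwise. Define $\beta_z$ in the same way using $b$. Then
\begin{equation}
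\label{e m22}
\big\langle\psi_P(m_{22}),\W_{\{a,b,x,y\}}\big\rangle=2(\alpha_x-\alpha_y)(\beta_y-\beta_x).
\end{equation}
This number is nonnegative if $P$ is \threeone-free.
\end{lemma}

\begin{proof}
We have $m_{22}=e_2^2-2e_3e_1+2e_4$. The set $\{a,b,x,y\}$ is not a chain. It has
\[
(1-\alpha_x)(1-\beta_y)+(1-\alpha_y)(1-\beta_x)
\]
partitions into two $2$-element chains, and it contains
\[
(1-\alpha_x)(1-\beta_x)+(1-\alpha_y)(1-\beta_y)
\]
chains with three elements. Twice the difference of these numbers is the right side of \eqref{e m22}. It is negative only if one of $x,y$ is comparable to both $a$ and $b$ and the other is comparable to neither. In that case the four elements form a copy of \threeone.
\end{proof}

\subsection{Codominant permutations}
\label{ss codominant}

The Hecke algebra has basis $\{T_v\}_{v\in\Sym_n}$, and $T_s^2=(q-1)T_s+q$ for simple transpositions $s$. Permutations are composed from right to left. By \cite{KL}, $C'_w$ is the unique element fixed by the bar involution such that
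\begin{equation}
\label{e KL}
q^{\ell(w)/2}C'_w=T_w+\sum_{v\ne w}P_{v,w}T_v,
\qquad P_{v,w}\in\ZZ[q],\quad \deg P_{v,w}\le\tfrac12\big(\ell(w)-\ell(v)-1\big).
\end{equation}
At $q=1$, the map $\ch$ sends a permutation of cycle type $\mu$ to the power sum $p_\mu$.

A \emph{Hessenberg function} is a weakly increasing map $h\colon[n]\to[n]$ with $h(i)\ge i$. It defines a \threeone-free poset $P_h$ on $[n]$, called a \emph{natural unit interval order}, in which $i<_{P_h}j$ exactly when $h(i)<j$. The set
\[
\Sym_h=\{v\in\Sym_n:v(i)\le h(i)\text{ for all }i\}
\]
has $\prod_i(h(i)-i+1)$ elements. Its lexicographically largest element is the \emph{codominant} permutation $w_h$. We use the following standard facts \cite{Haiman,SS,CHSS}:
\begin{align}
&c_{w_h}=\sum_{v\in\Sym_h}T_v,\qquad \ell(w_h)=\sum_i(h(i)-i)=\iota(P_h),\label{e codom}\\
&\ch(c_{w_h})\big|_{q=1}=\omega X_{\inc(P_h)}.\label{e codom ch}
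\end{align}
Moreover, $\Sym_h$ is the Bruhat interval below $w_h$, so $w_h$ is its unique longest element. The same definitions apply to Hessenberg functions on any interval of integers.

\section{Counterexamples to the reduction to codominant permutations}
\label{s main}

From now on $n=2m+2$, and
\[
A=\{1,\dots,m\},\qquad x=m+1,\qquad y=m+2,\qquad B=\{m+3,\dots,n\}.
\]

\subsection{The character of $w_{m,r}$}

\begin{definition}
\label{d graphs}
Let $A'$ consist of the last $r$ elements of $A$, and let $B'$ consist of the first $r$ elements of $B$. Define four graphs on $[n]$. In each of them $A$ and $B$ are cliques and $x$ is joined to every vertex of $A'$. The remaining edges are as follows:
\[
\begin{array}{c|c|c}
 & \text{vertex joined to all of }B' & \text{edge }xy\\ \hline
G_0 & y & \text{absent}\\
G_1 & y & \text{present}\\
G_2 & x & \text{present}\\
G_3 & x & \text{absent}
\end{array}
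\]
Set $Y_{m,r}=X_{G_1}+X_{G_2}$.
\end{definition}

For $i=1,2$ we have $G_i=\inc(Q_i)$, where $Q_i$ is the poset in which $a<b$ whenever $a$ is a smaller integer than $b$ and $ab$ is not an edge of $G_i$. This relation is transitive: the only sequences $a<z<b$ have $a\in A$, $z\in\{x,y\}$, and $b\in B$. The poset $Q_1$ is a natural unit interval order. The poset $Q_2$ is not \threeone-free, because $x$ is incomparable to each element of a chain $a<y<b$ with $a\in A'$ and $b\in B'$. Both satisfy
\begin{equation}
\label{e iotaQ}
\iota(Q_i)=m(m-1)+2r+1.
\end{equation}

The proper colorings of $G_0$ that give $x$ and $y$ the same color are exactly the proper colorings of $G_3$ with this property. Thus $X_{G_0}-X_{G_1}=X_{G_3}-X_{G_2}$, an identity of the type studied in \cite{OS}. Equivalently,
\begin{equation}
\label{e signed}
Y_{m,r}=2X_{G_1}-X_{G_0}+X_{G_3}.
\end{equation}

\begin{theorem}
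\label{t character}
For $2\le r<m$, the permutation $w=w_{m,r}$ has length $m(m-1)+2r+2$, and
\begin{equation}
\label{e character}
\ch(c_w)\big|_{q=1}=\omega Y_{m,r}.
\end{equation}
\end{theorem}

This is proved in Section \ref{s proof character}.

\subsection{Posets with few incomparable pairs}

The next theorem is the source of both counterexamples. Its proof occupies Section \ref{s proof separation}.

\begin{theorem}
\label{t separation}
Let $m\ge4$ and $2\le r<m$. Suppose that
\begin{equation}
\label{e decomposition}
Y_{m,r}=\sum_{P\in\mathcal P}b_P\,X_{\inc(P)},
\end{equation}
where the $b_P$ are positive real numbers and $\mathcal P$ is a finite set of $n$-element \threeone-free posets, each with $\iota(P)<m^2$. Then $r\le3$. If $r=3$, then $\iota(P)\ge m(m-1)+9$ for some $P\in\mathcal P$.
\end{theorem}

In the graded setting, the bound on $\iota(P)$ comes from the degree in $q$.

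\begin{proof}[Proof of Theorem \ref{t graded}]
Let $w=w_{m,r}$. Suppose that $\ch(c_w)=\sum_hf_h\ch(c_{w_h})$, where each $f_h$ is a nonzero element of $\RR_{\ge0}[q^{1/2},q^{-1/2}]$. Take the coefficient of $s_{(n)}$, that is, apply the character $T_v\mapsto q^{\ell(v)}$. By \eqref{e KL}, the left side becomes a polynomial of degree $\ell(w)$. By \eqref{e codom}, $\ch(c_{w_h})$ becomes a polynomial with nonnegative coefficients, constant term $1$, and degree $\iota(P_h)$. There is no cancellation on the right side, so every $h$ that occurs satisfies
\[
\iota(P_h)\le\ell(w)=m(m-1)+2r+2<m^2.
\]
The last inequality is the hypothesis $m\ge2r+3$.

Now set $q=1$. By \eqref{e codom ch} and Theorem \ref{t character}, we obtain a decomposition as in Theorem \ref{t separation}. This is impossible for $r\ge4$. It is also impossible for $r=3$, since then every $\iota(P_h)$ is at most $m(m-1)+8$.
\end{proof}

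At $q=1$, the bound comes from the number of summands.

\begin{proof}[Proof of Theorem \ref{t ungraded}]
Suppose that $KY_{m,r}=\sum_{i=1}^MX_{\inc(P_i)}$ with each $P_i$ \threeone-free. Apply Lemma \ref{l transfer} to $N_\varnothing$ and $N_2$ and use \eqref{e iotaQ}. This gives $M=2K$ and
\begin{equation}
\label{e total}
\sum_{i=1}^M\big(\iota(P_i)-m(m-1)\big)=2K(2r+1).
\end{equation}
Each of $Q_1,Q_2$ is the union of the antichains $A$, $B$, and $\{x,y\}$. So $N_4$ and $N_{333}$ vanish on $Q_1$ and $Q_2$, and by Lemma \ref{l transfer} they vanish on every $P_i$. Lemma \ref{l Greene} below now gives $\iota(P_i)\ge m(m-1)$. Thus every term of \eqref{e total} is nonnegative, and
\[
\iota(P_i)\le m(m-1)+2K(2r+1)<m^2.
\]
After division by $K$, this contradicts Theorem \ref{t separation}.
\end{proof}

\subsection{On the $e$-positivity of these characters}
\label{ss epos}

The bound on $\iota(P)$ in Theorem \ref{t separation} cannot be dropped, and the multiple $K$ in Theorem \ref{t ungraded} cannot be arbitrarily large for a fixed permutation.

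\begin{proposition}
\label{p multiple}
For $2\le r<m$, the function $m^2\,Y_{m,r}$ is a sum of chromatic symmetric functions of incomparability graphs of natural unit interval orders. Consequently $Y_{m,r}$ is $e$-positive, so $w_{m,r}$ satisfies Conjecture \ref{cj Haiman} at $q=1$.
\end{proposition}

\begin{proof}
We use a form of the modular law \cite{GP}. Let $D$ be a clique of size $d$ in a graph. Suppose that all edges leaving $D$ end at one vertex $z$, and that there are $j$ of them. Then the chromatic symmetric function is an affine function of $j$. Indeed, fix the set of colors used on $D$ and the coloring outside $D$. The number of proper ways to finish is $(d-j)(d-1)!$ if the color of $z$ is used on $D$, and $d!$ otherwise.

Let $Y(i,j)$ be $X_{G_1}+X_{G_2}$ when Definition \ref{d graphs} is applied with $|A'|=i$ and $|B'|=j$. This function is affine in each of $i$ and $j$, so
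\[
m^2\,Y_{m,r}=(m-r)^2\,Y(0,0)+r(m-r)\big(Y(m,0)+Y(0,m)\big)+r^2\,Y(m,m).
\]
If $i=0$ or $j=0$, then $G_2$ is isomorphic to the unit interval graph $G_1$. If $i=j=m$, apply the previous paragraph to $D=B\cup\{y\}$ and $z=x$. It gives $2X_{G_1}-X_{G_0}=X_{G_4}$, where $G_4$ is obtained from $G_1$ by adding the edge from $x$ to $m+3$. The identity \eqref{e signed} holds for all $i$ and $j$, so $Y(m,m)=X_{G_4}+X_{G_3}$. Both $G_3$ and $G_4$ are unit interval graphs. The last assertion follows from Hikita's theorem \cite{Hikita} that $X_{\inc(P_h)}$ is $e$-positive for every $h$.
\end{proof}

Stanley and Stembridge \cite[Conjecture 5.1]{SS} made a weaker prediction, which Conjecture \ref{cj AN} would have implied. It says that the immanant characters of Jacobi--Trudi matrices, which are certain nonnegative combinations of Kazhdan--Lusztig characters at $q=1$, are sums of codominant characters. Cases of it are proved in \cite{Lesnevich,PM}. Our results do not decide that conjecture, and they do not decide Conjecture \ref{cj Haiman}.

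\begin{question}
What is the least $n$ for which Conjecture \ref{cj AN} fails? Is there an immanant character of a Jacobi--Trudi matrix that is not a sum of codominant characters?
\end{question}

\section{Proof of Theorem \ref{t character}}
\label{s proof character}

\subsection{A factorization of $c_w$}

Let $s$ be the transposition of $x=m+1$ and $y=m+2$. The restriction of $G_0$ to $A\cup\{x\}$ comes from the Hessenberg function that equals $m$ on $A\setminus A'$ and $m+1$ on $A'\cup\{x\}$. Its codominant permutation is
\[
u=[\,m,\dots,r+1,\ m+1,\ r,\dots,1\,].
\]
The restriction of $G_0$ to $\{y\}\cup B$ comes from the Hessenberg function that equals $m+r+2$ at $y$ and $n$ on $B$. Its codominant permutation $v$ takes the values
\[
m+r+2,\ \ n,\dots,m+r+3,\ \ m+r+1,\dots,m+2
\]
at $m+2,\dots,n$. We regard $u$ and $v$ as elements of $\Sym_n$. Both have length $\binom m2+r$. Direct composition shows that $susv$ is the permutation $w=w_{m,r}$ in \eqref{e w}.

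\begin{lemma}
\label{l factor}
We have $\ell(w)=m(m-1)+2r+2$ and $c_w=(1+T_s)\,c_u\,(1+T_s)\,c_v$.
\end{lemma}

\begin{proof}
By \eqref{e codom}, $c_u=\sum_{u'\le u}T_{u'}$ and $c_v=\sum_{v'\le v}T_{v'}$. Fix $u'\le u$.

If $u'$ fixes $m+1$, then $T_{u'}$ commutes with $T_s$, and
\begin{equation}
\label{e fixed}
(1+T_s)T_{u'}(1+T_s)=(1+q)(T_{u'}+T_{u's}).
\end{equation}
In this case $u'\in\Sym_m$, so $\ell(u')\le\binom m2=\ell(u)-r$.

If $u'$ moves $m+1$, then $su'\ne u's$, and both products have length $\ell(u')+1$. It follows that $\ell(su's)=\ell(u')+2$, and
\begin{equation}
\label{e moved}
(1+T_s)T_{u'}(1+T_s)=T_{u'}+T_{su'}+T_{u's}+T_{su's}.
\end{equation}
This case includes $u'=u$.

Every permutation $z$ on the right side of \eqref{e fixed} or \eqref{e moved} lies in $\Sym_{m+2}$, and every $v'\le v$ permutes only $\{m+2,\dots,n\}$. Reduced words for $z$ and $v'$ therefore have no letter in common, so $T_zT_{v'}=T_{zv'}$ and the lengths add. In particular, $\ell(w)=\ell(u)+\ell(v)+2$.

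Expand $E=(1+T_s)c_u(1+T_s)c_v$ by means of \eqref{e fixed} and \eqref{e moved}. The term $T_w$ occurs once, with coefficient $1$. All other terms coming from \eqref{e moved} have coefficient $1$ and length less than $\ell(w)$. The terms coming from \eqref{e fixed} have coefficient $1+q$ and length at most
\[
\ell(u)-r+1+\ell(v)=\ell(w)-r-1\le\ell(w)-3.
\]
So $E$ satisfies the degree bounds in \eqref{e KL}. Also, $q^{-\ell(w)/2}E=C'_sC'_uC'_sC'_v$ is fixed by the bar involution. By uniqueness, $E=c_w$.
\end{proof}

\subsection{The character at $q=1$}

For the rest of this section we work in the group algebra.

\begin{lemma}
\label{l glue}
Let $h'$ and $h''$ be Hessenberg functions on the intervals $[i,j]$ and $[j,k]$. Let $h$ agree with $h'$ on $[i,j-1]$ and with $h''$ on $[j,k]$. Then $c_{w_{h'}}c_{w_{h''}}=c_{w_h}$ at $q=1$.
\end{lemma}

\begin{proof}
Let $v'\in\Sym_{h'}$ and $v''\in\Sym_{h''}$. If $t<j$, then $v'v''(t)=v'(t)\le h(t)$. If $t\ge j$, then $v'v''(t)\le v''(t)\le h(t)$, because $v'$ fixes all integers greater than $j$ and $v'(j)\le j$. Thus $v'v''\in\Sym_h$. The symmetric groups of $[i,j]$ and $[j,k]$ intersect trivially, so these products are distinct. Finally, $|\Sym_h|=|\Sym_{h'}|\,|\Sym_{h''}|$ by the product formula in \S\ref{ss codominant}.
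\end{proof}

Here $\inc(P_h)$ is obtained by gluing $\inc(P_{h'})$ and $\inc(P_{h''})$ at the vertex $j$.

\begin{proof}[Proof of Theorem \ref{t character}]
The length was found in Lemma \ref{l factor}. At $q=1$, the same lemma gives
\[
c_w=c_uc_v+s\,c_uc_v+c_u\,s\,c_v+(s\,c_u\,s)\,c_v.
\]
We compute the character of each term using \eqref{e codom ch}.

The elements $c_u$ and $c_v$ act on complementary sets, so $\ch(c_uc_v)=\omega X_{G_0}$. Two applications of Lemma \ref{l glue} give $\ch(c_u(1+s)c_v)=\omega X_{G_1}$. Since $c_u$ and $c_v$ commute and $\ch$ is a trace,
\[
\ch(s\,c_uc_v)=\ch(s\,c_vc_u)=\ch(c_u\,s\,c_v)=\omega(X_{G_1}-X_{G_0}).
\]

The element $s\,c_u\,s$ is obtained from $c_u$ by renaming the letter $m+1$ as $m+2$. So every term of $(s\,c_u\,s)c_v$ fixes $m+1$. On the other $n-1$ letters, Lemma \ref{l glue} identifies this product with the codominant element for the graph obtained from $G_0$ by gluing $x$ to $y$. Adding an isolated vertex to that graph gives a copy of $G_3$. Hence $\ch((s\,c_u\,s)c_v)=\omega X_{G_3}$.

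The sum of the four characters is $\omega(2X_{G_1}-X_{G_0}+X_{G_3})$, which equals $\omega Y_{m,r}$ by \eqref{e signed}.
\end{proof}

\section{Proof of Theorem \ref{t separation}}
\label{s proof separation}

Throughout this section, $m\ge4$ and $P$ denotes a poset with $n=2m+2$ elements.

\subsection{Framed posets}
\label{ss framed}

\begin{definition}
The poset $P$ is \emph{framed} if it has a partition into antichains $A\sqcup B\sqcup\{x,y\}$ such that $|A|=|B|=m$ and every element of $A$ is comparable to every element of $B$.
\end{definition}

The posets $Q_1$ and $Q_2$ are framed. We will recognize framed posets by means of $N_4$, $N_{333}$, and
\[
\Phi(P)=(m-2)^2N_{33}(P)-N_{332}(P).
\]

\begin{lemma}
\label{l Greene}
Let $Q$ be a poset with no $4$-element chain and no $j+1$ pairwise disjoint $3$-element chains. Then $Q$ has two disjoint antichains of total size at least $|Q|-j$. Moreover,
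\begin{itemize}
\item[(i)] if $|Q|-j\ge2k$, then $\iota(Q)\ge k(k-1)$;
\item[(ii)] if $|Q|-j\ge2k+1$, then $\iota(Q)\ge k^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Greene's theorem \cite{Greene}, there is a partition $\lambda$ of $|Q|$ such that, for all $i$, the largest union of $i$ chains has $\lambda_1+\dots+\lambda_i$ elements and the largest union of $i$ antichains has $\lambda'_1+\dots+\lambda'_i$ elements. The hypotheses give $\lambda_1\le3$ and $\lambda_{j+1}\le2$. Thus $\lambda'_4=0$ and $\lambda'_3\le j$, so $\lambda'_1+\lambda'_2\ge|Q|-j$.

Two disjoint antichains of sizes $k+\delta$ and $k-\delta$ contain $k(k-1)+\delta^2$ incomparable pairs. Two of total size $2k+1$ contain at least $\binom{k+1}2+\binom k2=k^2$. This proves (i) and (ii).
\end{proof}

\begin{lemma}
\label{l framed}
\
\begin{itemize}
\item[(i)] If $N_{333}(P)=0$, then $\Phi(P)\ge0$.
\item[(ii)] If $P$ is framed, then $N_4(P)=N_{333}(P)=\Phi(P)=0$.
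\item[(iii)] If $N_4(P)=N_{333}(P)=\Phi(P)=0$ and $\iota(P)<m^2$, then $P$ is framed.
\end{itemize}
\end{lemma}

\begin{proof}
Summing over unordered pairs $\{C,C'\}$ of disjoint $3$-element chains, we have
\begin{equation}
\label{e Phi}
\Phi(P)=\sum_{\{C,C'\}}\Big((m-2)^2-N_2\big(P\setminus(C\cup C')\big)\Big).
\end{equation}
If $N_{333}(P)=0$, then the comparability graph of $P\setminus(C\cup C')$ has $2m-4$ vertices and no triangle. By Mantel's theorem it has at most $(m-2)^2$ edges. So every term of \eqref{e Phi} is nonnegative, which proves (i).

If $P$ is framed, then a chain has at most one element in each of $A$, $B$, and $\{x,y\}$. Hence $N_4(P)=N_{333}(P)=0$. Removing $C\cup C'$ leaves $m-2$ elements of $A$ and $m-2$ elements of $B$, so every term of \eqref{e Phi} is zero. This proves (ii).

Now assume the hypotheses of (iii). By the proof of (i), every term of \eqref{e Phi} is zero. By Lemma \ref{l Greene} with $j=2$, there are disjoint antichains $A$ and $B$ with $|A|=m+\delta$ and $|B|=m-\delta$ for some $\delta\ge0$. Let $x$ and $y$ be the two other elements.

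\smallskip
\emph{Step 1: $x$ and $y$ are incomparable.} Suppose they are comparable. Let $A_0\subset A$ and $B_0\subset B$ consist of the elements comparable to both $x$ and $y$. Since there is no $4$-element chain, each element of $A_0$ is incomparable to each element of $B_0$. So the number of incomparable pairs contained in neither $A$ nor $B$ is at least
\[
|A\setminus A_0|+|B\setminus B_0|+|A_0|\,|B_0|.
\]
If $A_0$ or $B_0$ is empty, this is at least $m-\delta$. Otherwise it equals $2m-1+(|A_0|-1)(|B_0|-1)$, which is also at least $m-\delta$. Therefore
\[
\iota(P)\ge m(m-1)+\delta^2+m-\delta\ge m^2,
\]
a contradiction.

\smallskip
\emph{Step 2: $\delta=0$.} The poset $P$ has two disjoint $3$-element chains $C$ and $C'$, since otherwise Lemma \ref{l Greene}(ii) with $j=1$ would give $\iota(P)\ge m^2$. By Step 1, each of these chains meets each of $A$, $B$, and $\{x,y\}$ once. So $P\setminus(C\cup C')$ has at most
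\[
(m-2+\delta)(m-2-\delta)=(m-2)^2-\delta^2
\]
comparable pairs. The corresponding term of \eqref{e Phi} is zero, which forces $\delta=0$.

\smallskip
\emph{Step 3: every $a\in A$ is comparable to every $b\in B$.} Suppose that $a$ and $b$ are incomparable, and let $Q=P\setminus\{a,b\}$. At least $2(m-1)+1$ incomparable pairs of $P$ contain $a$ or $b$. Hence
\[
\iota(Q)\le m^2-1-(2m-1)<(m-1)^2.
\]
Since $|Q|=2m$, Lemma \ref{l Greene}(ii) with $j=1$ and $k=m-1$ shows that $Q$ has two disjoint $3$-element chains $C$ and $C'$. The poset $P\setminus(C\cup C')$ consists of two antichains of size $m-2$, one containing $a$ and the other containing $b$. It therefore has fewer than $(m-2)^2$ comparable pairs, and the corresponding term of \eqref{e Phi} is positive. This is a contradiction.
\end{proof}

\subsection{Links}
\label{ss links}

Let $P$ be framed, and fix a partition $A\sqcup B\sqcup\{x,y\}$ as in the definition. A \emph{link} is an incomparable pair with one element in $\{x,y\}$ and the other in $A\cup B$. For $z\in\{x,y\}$, let $p_z$ and $q_z$ be the numbers of links from $z$ to $A$ and from $z$ to $B$. Put
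\begin{align*}
\varepsilon(P)&=p_x+p_y+q_x+q_y,\\
\sigma(P)&=p_xq_x+p_yq_y,\\
\tau(P)&=\text{the number of unordered pairs of disjoint links}.
\end{align*}
Then $\iota(P)=m(m-1)+1+\varepsilon(P)$.

\begin{example}
\label{ex Q}
In $Q_1$ we have $p_x=q_y=r$ and $p_y=q_x=0$. In $Q_2$ we have $p_x=q_x=r$ and $p_y=q_y=0$. Thus
\[
(\varepsilon,\sigma,\tau)(Q_1)=(2r,0,r^2),\qquad(\varepsilon,\sigma,\tau)(Q_2)=(2r,r^2,0).
\]
\end{example}

\begin{lemma}
\label{l linear}
On framed posets, each of $\varepsilon$, $\sigma$, and $\tau$ is a linear combination of $N_\varnothing$, $N_2$, $N_3$, and $N_{22}$ with coefficients depending only on $m$.
\end{lemma}

\begin{proof}
The comparability graph of $P$ is the complete tripartite graph $K_{m,m,2}$ with the links removed. Let $M$ be the number of pairs of disjoint edges in $K_{m,m,2}$. Each link is disjoint from exactly $m^2+m-1$ edges of $K_{m,m,2}$, namely those of a copy of $K_{m-1,m,1}$. Hence
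\begin{align*}
N_2&=m^2+4m-\varepsilon,\\
N_3&=\sum_{z\in\{x,y\}}(m-p_z)(m-q_z)=2m^2-m\varepsilon+\sigma,\\
N_{22}&=M-(m^2+m-1)\,\varepsilon+\tau,
\end{align*}
where the last line is inclusion--exclusion. These equations can be solved for $\varepsilon$, $\sigma$, and $\tau$.
\end{proof}

The next lemma is the only place where the \threeone-free hypothesis is used.

\begin{lemma}
\label{l key}
If $P$ is framed and \threeone-free, then $\tau(P)\ge\sigma(P)$. If equality holds, then $\sigma(P)=0$ or $\sigma(P)=\varepsilon(P)-2$.
\end{lemma}

\begin{proof}
Two disjoint links consist of one link at $x$ and one at $y$. Let $\kappa$ count such pairs whose other two ends are both in $A$ or both in $B$. Then $\tau=\kappa+p_xq_y+p_yq_x$. Summing \eqref{e m22} over $a\in A$ and $b\in B$ gives
\[
\tau-\sigma=\kappa+(p_x-p_y)(q_y-q_x)
=\kappa+\frac12\sum_{a\in A,\ b\in B}\big\langle\psi_P(m_{22}),\W_{\{a,b,x,y\}}\big\rangle.
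\]
Every term on the right is nonnegative by Lemma \ref{l m22}, so $\tau\ge\sigma$.

If equality holds, then $\kappa=0$ and $(p_x-p_y)(q_y-q_x)=0$. Exchanging $A$ and $B$ if necessary, we may assume that $p_x=p_y$. If this common value were at least $2$, there would be two disjoint links into $A$, contrary to $\kappa=0$. If it is $0$, then $\sigma=0$. If it is $1$, then $\sigma=q_x+q_y=\varepsilon-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t separation}]
Assume \eqref{e decomposition}. By Lemma \ref{l transfer}, every linear combination $\Psi$ of the $N_\nu$ satisfies
\begin{equation}
\label{e balance}
\sum_{P\in\mathcal P}b_P\Psi(P)=\Psi(Q_1)+\Psi(Q_2).
\end{equation}
By Lemma \ref{l framed}(ii), the right side is zero when $\Psi$ is $N_4$, $N_{333}$, or $\Phi$. Since all $b_P$ are positive, $N_4$ and $N_{333}$ vanish on every $P\in\mathcal P$. By Lemma \ref{l framed}(i), $\Phi$ is then nonnegative on $\mathcal P$, so it vanishes there too. By Lemma \ref{l framed}(iii), every $P\in\mathcal P$ is framed.

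Lemma \ref{l linear} now allows us to apply \eqref{e balance} to $\varepsilon$, $\sigma$, and $\tau$. By Example \ref{ex Q},
\[
\sum_Pb_P\,\varepsilon(P)=4r,\qquad\sum_Pb_P\,\sigma(P)=\sum_Pb_P\,\tau(P)=r^2.
\]
By Lemma \ref{l key}, it follows that $\tau(P)=\sigma(P)$ for every $P\in\mathcal P$, and that $\sigma(P)=\varepsilon(P)-2$ whenever $\sigma(P)\ne0$. Let $t$ be the sum of the $b_P$ over those $P$ with $\sigma(P)\ne0$. Then $t>0$, because $r^2>0$, and
\[
r^2=\sum_{P:\ \sigma(P)\ne0}b_P\big(\varepsilon(P)-2\big)\le4r-2t<4r.
\]
Hence $r\le3$.

If $r=3$, the same inequality gives $t\le3/2$. Since $\sum_Pb_P\,\sigma(P)=9$, some $P\in\mathcal P$ has $\sigma(P)\ge6$. For this poset $\varepsilon(P)\ge8$, so $\iota(P)\ge m(m-1)+9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
A.~Abreu and A.~Nigro.
An update on Haiman's conjectures.
\emph{Forum Math. Sigma}, 12, 2024.

\bibitem{BEPS}
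J.~Blasiak, H.~Eriksson, P.~Pylyavskyy, and I.~Siegl.
Noncommutative Schur functions for posets.
arXiv preprint, November 2022.

\bibitem{CHSS}
S.~Clearman, M.~Hyatt, B.~Shelton, and M.~Skandera.
Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements.
\emph{Electron. J. Combin.}, 23(2):Paper 2.7, 2016.

\bibitem{FG}
S.~Fomin and C.~Greene.
Noncommutative Schur functions and their applications.
\emph{Discrete Math.}, 193:179--200, 1998.

\bibitem{Greene}
C.~Greene.
Some partitions associated with a partially ordered set.
\emph{J. Combin. Theory Ser. A}, 20:69--79, 1976.

\bibitem{GP}
M.~Guay-Paquet.
A modular relation for the chromatic symmetric functions of $(3+1)$-free posets.
arXiv:1306.2400, 2013.

\bibitem{Haiman}
M.~Haiman.
Hecke algebra characters and immanant conjectures.
\emph{J. Amer. Math. Soc.}, 6(3):569--595, 1993.

\bibitem{Hikita}
T.~Hikita.
A proof of the Stanley--Stembridge conjecture.
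arXiv:2410.12758, 2024.

\bibitem{Hwang}
B.-H.~Hwang.
Chromatic quasisymmetric functions and noncommutative $P$-symmetric functions.
arXiv:2208.09857, 2022.

\bibitem{KL}
D.~Kazhdan and G.~Lusztig.
Representations of Coxeter groups and Hecke algebras.
\emph{Invent. Math.}, 53:165--184, 1979.

\bibitem{Lesnevich}
N.~R.~T. Lesnevich.
Hook-shape immanant characters from Stanley--Stembridge characters.
\emph{Algebr. Comb.}, 7, 2024.

\bibitem{McN10}
K.~McNulty.
Haiman's conjecture for $n\le10$: Kazhdan--Lusztig positivity of monomial immanants.
arXiv:2610.41555, 2026.

\bibitem{McNhook}
K.~McNulty.
Hook monomial immanants are Kazhdan--Lusztig positive.
arXiv:2610.39021, 2026.

\bibitem{OY}
J.~Oh and S.~Yoon.
Chromatic symmetric functions for annular webs.
arXiv:2609.22708, 2026.

\bibitem{OAI}
OpenAI.
Elementary positivity of chromatic quasisymmetric functions.
Preprint, \texttt{github.com/openai/math}, September 2026.

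\bibitem{OS}
R.~Orellana and G.~Scott.
Graphs with equal chromatic symmetric functions.
\emph{Discrete Math.}, 320:1--14, 2014.

\bibitem{Hooks}
A proof of Haiman's conjecture for hook shapes.
arXiv:2612.11330, 2026.

\bibitem{SW}
J.~Shareshian and M.~L. Wachs.
Chromatic quasisymmetric functions.
\emph{Adv. Math.}, 295:497--551, 2016.

\bibitem{Stanley95}
R.~P. Stanley.
A symmetric function generalization of the chromatic polynomial of a graph.
\emph{Adv. Math.}, 111(1):166--194, 1995.

\bibitem{Stanley98}
R.~P. Stanley.
Graph colorings and related symmetric functions: ideas and applications.
\emph{Discrete Math.}, 193:267--286, 1998.

\bibitem{SS}
R.~P. Stanley and J.~R. Stembridge.
On immanants of Jacobi--Trudi matrices and permutations with restricted position.
\emph{J. Combin. Theory Ser. A}, 62(2):261--279, 1993.

\bibitem{Stembridge}
J.~R. Stembridge.
Some conjectures for immanants.
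\emph{Canad. J. Math.}, 44(5):1079--1099, 1992.

\bibitem{PM}
M.~R. Zeng, J.~Hasan, X.~Yang, E.~X. Meng, and H.~Kvinge.
PatternMiner: automated mathematical discovery through LLM-guided training and interpretation of small models.
arXiv:2611.33966, 2026.

\end{thebibliography}

\end{document}
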